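\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{The satisfiability threshold of random linear equations over nonprincipal rings}
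\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $m$ random linear equations in $n$ variables over a finite commutative ring, with $k\ge3$ variables in each equation. In the regime where the satisfiability threshold is linear in $n$, Gao and Morrison located it for principal rings and for one family of nonprincipal rings, and conjectured that it is sharp for every ring. We prove their conjecture and determine the threshold. It is given by a finite-dimensional optimisation over probability distributions on the ideals of the ring. Its possible values, in terms of $km/n$, are exactly the numbers in $[d_k,\infty)$, where $d_k$ is the threshold for fields.

We also determine the exponential growth rate of the kernel of the coefficient matrix at every density, and give an exact recursion for the exponent of the threshold in the sublinear regime. The sharp threshold and the kernel formula extend to equations over finite modules, and hence to noncommutative rings.
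\end{abstract}

\section{Introduction}

As constraints are added to a random constraint satisfaction problem, it passes from being satisfiable to being unsatisfiable. One would like to know whether this happens abruptly, and where. Sparse linear equations are among the few families for which both questions have exact answers. Over $\FF_2$ the problem is random $k$-XORSAT, whose threshold was found by Dubois and Mandler~\cite{DM} for $k=3$, and by Dietzfelbinger et al.~\cite{DGMMPR} and Pittel and Sorkin~\cite{PS} for all $k\ge3$. Ayre, Coja-Oghlan, Gao and M\"uller~\cite{ACGM} showed that passing to another finite field does not move the threshold.

Gao and Morrison~\cite{GM} recently took up the same questions over finite commutative rings. Here a nonzero coefficient need not be invertible, and they found that this changes the picture. The system may become unsatisfiable after $o(n)$ equations. When it does not, the threshold agrees with that of a field if the ring is principal, but may differ from it otherwise. For a general nonprincipal ring, even the existence of a sharp threshold was left as a conjecture. The purpose of this paper is to settle that case.

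We use the model of~\cite{GM}. Fix an integer $k\ge3$, a finite commutative ring $R$ with identity, a distribution $\hat P$ on $R^k$ that is invariant under permutations of the coordinates, and a distribution $Q$ on $R$. A random equation is
\[
r_1x_{v_1}+\dots+r_kx_{v_k}=b,
\]
where $(v_1,\dots,v_k)$ is a uniform tuple of distinct elements of $[n]$, $(r_1,\dots,r_k)\sim\hat P$ and $b\sim Q$, all independently. Taking $m$ independent equations gives a system
\begin{equation}\label{eq:system}
\B x=\bb,\qquad x\in R^n.
\end{equation}
Its \emph{factor graph} is the bipartite graph that joins each equation to its $k$ variables. We write a.a.s.\ for ``with probability tending to one as $n\to\infty$''. Logarithms are natural unless a base is shown. For fields the answer is as follows.

\begin{theorem}[\cite{ACGM}]\label{thm:field}
Let $\rho(d)$ be the largest root in $[0,1]$ of $x=1-\exp(-dx^{k-1})$, and let
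\[
d_k=\inf\{d>0:\rho(d)-d\rho(d)^{k-1}+(1-1/k)d\rho(d)^k<0\}.
\]
Suppose that $R$ is a field, that $\hat P$ is supported on $(R\setminus\{0\})^k$, and that $Q$ is uniform. For each fixed $\eps>0$, the system~\eqref{eq:system} is a.a.s.\ satisfiable if $m<(d_k-\eps)n/k$ and a.a.s.\ unsatisfiable if $m>(d_k+\eps)n/k$.
\end{theorem}

Two assumptions from~\cite{GM} exclude degenerate cases.
\begin{description}
\item[(A1)] Some equation with coefficients in $\supp\hat P$ and right-hand side in $\supp Q$ has a solution.
\item[(A2)] There is no \emph{constant solution}, that is, no $\sigma\in R$ with $\sum_ir_i\sigma=b$ for all $(r_1,\dots,r_k)\in\supp\hat P$ and $b\in\supp Q$.
\end{description}
Suppose that $\hat P=P^{\otimes k}$. A \emph{tree system} is a system whose factor graph is a tree and whose equations each have $k$ variables, coefficients in $\supp P$ and right-hand side in $\supp Q$. Let $\tau$ be the least number of equations in an unsatisfiable tree system, with $\tau=\infty$ if there is none, and put $\alpha_{P,Q}=1-1/\tau$.

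\begin{theorem}[\cite{GM}]\label{thm:GM}
Let $\hat P=P^{\otimes k}$ and assume {\bf(A1)} and {\bf(A2)}. Then~\eqref{eq:system} is a.a.s.\ satisfiable if $m\ll n^{\alpha_{P,Q}}$ and a.a.s.\ unsatisfiable if $m\gg n^{\alpha_{P,Q}}$. If $\alpha_{P,Q}=1$ and $R$ is principal, then the conclusion of Theorem~\ref{thm:field} holds.
\end{theorem}

Gao and Morrison also found the threshold for $R=\FF_q[X,Y]/(X^2,Y^2)$ with coefficients in $\{X,Y\}$ and $\supp Q=\{0,XY\}$. They conjectured~\cite[Conjecture 1.11]{GM} that there is a sharp threshold over every ring whenever $\alpha_{P,Q}=1$ and {\bf(A2)} holds. They further asked for an easily computable form of $\alpha_{P,Q}$, for the value of the conjectured threshold, and for the asymptotics of $n^{-1}\log|\ker\B|$~\cite[Problems 1.13--1.15]{GM}.

\subsection{Main results}

We prove the conjecture and answer these three questions. To state the results we need two definitions. Let $\mc L$ be the set of ideals of $R$. For $r\in R$ and $I\in\mc L$, write $r^{-1}(I)=\{x\in R:rx\in I\}$.

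\begin{definition}\label{def:Phi}
Let $d>0$ and let $\pi$ be a distribution on $\mc L$. Draw $(r_1,\dots,r_k)\sim\hat P$ and $X_1,\dots,X_k\sim\pi$ independently, and put
\[
S=\sum_{i=1}^kr_iX_i,\qquad S^-=\sum_{i=2}^kr_iX_i,\qquad Y=r_1^{-1}(S^-).
\]
Let $W$ be the intersection of a $\Po(d)$ number of independent copies of $Y$, the empty intersection being $R$. Let $\Gamma_d\pi$ be the distribution of $W$, and define
\begin{align*}
\Phi_d(\pi)&=\ex\log|W|-d\,\ex\log|S^-|+d(1-1/k)\,\ex\log|S|,\\
\kappa(d)&=\max\{\Phi_d(\pi):\Gamma_d\pi=\pi\}.
\end{align*}
A fixed point of $\Gamma_d$ that attains this maximum is called $d$-optimal.
\end{definition}

Both $\Gamma_d$ and $\Phi_d$ are continuous on the simplex of distributions on $\mc L$. By Brouwer's theorem the set of fixed points is nonempty, and it is compact, so $d$-optimal distributions exist.

\begin{definition}\label{def:beta}
The floor of $\pi$ is the intersection of the ideals in $\supp\pi$. An ideal $J$ is feasible if there is a $\sigma\in R$ such that
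\[
b-\sum_{i=1}^kr_i\sigma\in\sum_{i=1}^kr_iJ\qquad\text{for all $(r_1,\dots,r_k)\in\supp\hat P$ and $b\in\supp Q$}.
\]
With the convention $\sup\emptyset=0$, define
\[
\beta=\sup\{d>0:\text{some $d$-optimal distribution has a feasible floor}\}.
\]
\end{definition}

Thus $J$ is feasible if there is one coset $\sigma+J$ within which each single equation can be solved. Assumption {\bf(A2)} says that the zero ideal is infeasible.

\subsection{The linear regime}

\begin{theorem}\label{thm:main}
Let $R$ be any finite commutative ring and let $\hat P=P^{\otimes k}$. Suppose that $\alpha_{P,Q}=1$ and that {\bf(A2)} holds. Then $d_k\le\beta<\infty$, and for every fixed $\eps>0$,
\[
\lim_{n\to\infty}\pr[\text{\eqref{eq:system} is satisfiable}]=
\begin{cases}1&\text{if }m<(\beta-\eps)n/k,\\0&\text{if }m>(\beta+\eps)n/k.\end{cases}
\]
\end{theorem}

\noindent{\bf Remark}. The choice of optimiser in Definition~\ref{def:beta} is immaterial. We show that every $d$-optimal distribution has a feasible floor when $d<\beta$, and that none does when $d>\beta$.

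\medskip
For the following family of rings the optimisation becomes one-dimensional. Let $V$ be a nonzero finite vector space over $\FF_q$ with a nondegenerate symmetric bilinear form. Let $R_V=\FF_q\oplus V\oplus\FF_q\omega$ be the $\FF_q$-algebra in which $uv=\langle u,v\rangle\omega$ and $u\omega=\omega^2=0$ for $u,v\in V$.

\begin{theorem}\label{thm:values}
Let $R=R_V$ and $\hat P=P^{\otimes k}$. Suppose that $\supp P\subseteq V\setminus\{0\}$, that $\supp Q\subseteq\FF_q\omega$, and that {\bf(A2)} holds. Let $g(\lambda)$ be the expected dimension of the span of $\Po(\lambda)$ independent samples from $P$. Then $\alpha_{P,Q}=1$ and
\begin{equation}\label{eq:explicit}
\beta=\inf_{\lambda>0}\ \lambda\left(\frac{(k-1)\lambda}{k(\lambda-g(\lambda))}\right)^{k-1}.
\end{equation}
Every number in $[d_k,\infty)$ occurs as such a threshold.
\end{theorem}

Hence the bounds on $\beta$ in Theorem~\ref{thm:main} are best possible. The nonprincipal example of~\cite{GM} is the case where $V$ has basis $X,Y$ with $\langle X,X\rangle=\langle Y,Y\rangle=0$ and $\langle X,Y\rangle=1$, and $g(\lambda)=2-e^{-P(X)\lambda}-e^{-P(Y)\lambda}$.

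\subsection{The kernel}

The next theorem does not require $\hat P$ to be a product measure.

\begin{theorem}\label{thm:kernel}
Let $R$ be any finite commutative ring and let $\hat P$ be permutation-invariant. If $m\sim dn/k$ for a fixed $d>0$, then $n^{-1}\log|\ker\B|\to\kappa(d)$ in probability.
\end{theorem}

\subsection{The sublinear regime}

Define functions $c_j:\mc L\to\{0,1,2,\dots,\infty\}$ as follows. Let $c_0(R)=0$ and $c_0(U)=\infty$ for $U\ne R$. Let $c_{j+1}(U)$ be the least of the numbers
\begin{itemize}
\item $c_j(U)$;
\item $c_j(A)+c_j(A')$, for ideals $A,A'$ with $A\cap A'=U$;
\item $1+(k-1)c_j(A)$, for ideals $A$ and $r,s\in\supp P$ with $s^{-1}(rA)=U$.
\end{itemize}
Put $c=c_{|\mc L|}$ and, with the convention $\min\emptyset=\infty$,
\[
c^*=\min\{c(U):\supp Q\not\subseteq rU\text{ for some }r\in\supp P\}.
\]

\begin{theorem}\label{thm:alpha}
For every finite commutative ring and all $P,Q$, we have $\alpha_{P,Q}=1-1/(1+kc^*)$.
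\end{theorem}

For fixed $k$, this computes $\alpha_{P,Q}$ in time polynomial in $|R|$ and $|\mc L|$. For nonprincipal rings, \cite[Theorem 1.10]{GM} gave upper and lower bounds.

\subsection{Other related work}

Over fields, the rank of sparse random matrices was determined in~\cite{CEGHR}, and a general full rank condition was given in~\cite{full}. The map $\Gamma_d$ is density evolution for belief propagation, and $\Phi_d$ is the Bethe free entropy. Density evolution with subspaces as messages appears in the work of Rathi and Urbanke~\cite{RU} on nonbinary codes.

Our upper bound on the kernel follows~\cite{ACGM,CEGHR} in combining the Aizenman--Sims--Starr scheme~\cite{ASS} with pinning, an idea from~\cite{Mon,CKPZ}. Fixed point equations were extracted from related arguments in~\cite{CP,HMZ}.

Our lower bound on the kernel uses a Hall-type quantity. Over a field it is the bound on the rank by the matching number, used by Lelarge~\cite{Lel}. For block matrices it is a form of the shrunk subspace bound from the theory of noncommutative rank~\cite{FR}. To estimate it we use the theorem of Thapper and \v Zivn\'y~\cite{TZ} that the basic linear programming relaxation is exact for supermodular functions on an arbitrary lattice. We include a short proof by graph covers; see~\cite{Von,Ruo} for earlier uses of covers to compare a model with its Bethe approximation. The last step in our proof of unsatisfiability, where a small family of candidate solutions is destroyed by additional equations, follows the pattern of~\cite{GM}.

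\subsection{Open problems}

For general $\hat P$, Theorem~\ref{thm:module-threshold} below shows that $\beta$ is the threshold for satisfying all but $o(n)$ equations. Exact satisfiability need not obey a zero--one law in that generality, and we do not settle the following question.

\begin{problem}
For arbitrary permutation-invariant $\hat P$ and $m\sim dn/k$ with $d<\beta$, is~\eqref{eq:system} satisfiable with probability bounded away from zero?
\end{problem}

Our results also say nothing about the critical window.

\begin{problem}
In the setting of Theorem~\ref{thm:main}, determine the width of the transition around $\beta n/k$.
\end{problem}

\section{Random equations over finite modules}\label{sec:modules}

We prove the results on the linear regime in a more general model. Let $G$ and $H$ be finite modules over a commutative ring $\Lambda$. Let $\nu$ be a distribution on $\Hom_\Lambda(G,H)^k\times H$ that is invariant under permutations of the first $k$ coordinates. Independently for each $a\in[m]$, draw $(\phi_{a,1},\dots,\phi_{a,k},b_a)\sim\nu$ and, independently of this, a uniform tuple $(v(a,1),\dots,v(a,k))$ of distinct variables. The system is
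\begin{equation}\label{eq:module}
(\B x)_a:=\sum_{i=1}^k\phi_{a,i}(x_{v(a,i)})=b_a\quad(a\in[m]),\qquad x\in G^n.
\end{equation}
The case $\Lambda=G=H=R$ contains~\eqref{eq:system}. The case $\Lambda=\ZZ$ contains equations over any finite noncommutative ring.

In this model $\mc L$ is the lattice of submodules of $G$. Definitions~\ref{def:Phi} and~\ref{def:beta} carry over with $\phi_i$ in place of $r_i$, with $\sigma\in G$, and with $G$ as the empty intersection. Feasibility and constant solutions now refer to all $(\phi_1,\dots,\phi_k,b)\in\supp\nu$.

A \emph{labelling} is a tuple $U=(U_v)_{v\in[n]}\in\mc L^n$. Given a labelling, put
\[
S_a(U)=\sum_{i=1}^k\phi_{a,i}U_{v(a,i)},\qquad G_U=\prod_vU_v,\qquad H_U=\prod_aS_a(U),\qquad \Psi(U)=\log\frac{|G_U|}{|H_U|}.
\]
Then $\B G_U\subseteq H_U$. Since $|G_U|=|\ker\B\cap G_U|\,|\B G_U|$, we have
\begin{equation}\label{eq:indices}
[\ker\B:\ker\B\cap G_U]\cdot[H_U:\B G_U]=|\ker\B|\,e^{-\Psi(U)}.
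\end{equation}
In particular $\Psi(U)\le\log|\ker\B|$. The following theorem, which contains Theorem~\ref{thm:kernel}, says that this bound is asymptotically attained.

\begin{theorem}\label{thm:module-kernel}
If $m\sim dn/k$ with $d>0$ fixed, then both $n^{-1}\log|\ker\B|$ and $n^{-1}\max_U\Psi(U)$ converge to $\kappa(d)$ in probability.
\end{theorem}

Call $J\in\mc L$ \emph{stable} if $\phi_1J\subseteq\phi_2J+\dots+\phi_kJ$ for all $(\phi_1,\dots,\phi_k,b)\in\supp\nu$. For exact satisfiability we use one more assumption.
\begin{description}
\item[(A3)] If $J$ is stable, then $\phi_1J\subseteq\phi_3J+\dots+\phi_kJ$ for all $(\phi_1,\dots,\phi_k,b)\in\supp\nu$.
\end{description}
This holds whenever $\phi_1,\dots,\phi_k$ are i.i.d. Indeed, stability applied to the tuple $(\phi,\phi',\dots,\phi')$ gives $\phi J\subseteq\phi'J$ for any two possible coefficients $\phi,\phi'$, and $k\ge3$.

\begin{theorem}\label{thm:module-threshold}
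Fix $d>0$.
\begin{enumerate}[(a)]
\item If $d>\beta$, then there is a $\delta>0$ such that for $m\ge dn/k$, a.a.s.\ every $x\in G^n$ violates at least $\delta n$ equations of~\eqref{eq:module}.
\item If $d<\beta$ and $m\le dn/k$, then for every fixed $\delta>0$, a.a.s.\ some $x\in G^n$ violates at most $\delta n$ equations.
\item If $d<\beta$, $m\le dn/k$ and {\bf(A3)} holds, then a.a.s.\ \eqref{eq:module} is satisfiable.
\item If $d<\beta$, then every $d$-optimal distribution has a feasible floor. Moreover, $\beta<\infty$ if and only if there is no constant solution.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark}. Assumption {\bf(A3)} cannot be omitted from (c). Take equations over $\FF_2$ with exactly two nonzero coefficients and uniform right-hand sides. At low density the graph they define has $o(n)$ cycles, so $\beta>0$ by (a). Yet at every positive density it contains an inconsistent cycle with probability bounded away from zero.

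\section{Overview of proofs}

\subsection{Theorem~\ref{thm:alpha}}
In a tree system rooted at a variable, the values taken by the root in solutions of the homogeneous equations form an ideal. We show that the fewest equations needed to force this ideal into $U$ is the least value of $c$ on an ideal contained in $U$. A smallest unsatisfiable tree consists of $k$ optimal rooted trees joined by one equation.

\subsection{Theorem~\ref{thm:module-kernel}}
For the upper bound we compare the kernels with $n$ and $n+1$ variables. After a few variables are set to zero, the increment is $\Phi_d(\pi)$, where $\pi$ is the empirical distribution of the coordinate projections of the kernel. Exchangeability forces $\pi$ to be nearly a fixed point.

For the lower bound we start from an arbitrary fixed point $\pi$. By running belief propagation on the factor graph we construct a fractional labelling of value about $n\Phi_d(\pi)$. As $\Psi$ is supermodular, this can be rounded to a labelling without loss. No interpolation argument is needed, and hence no convexity hypothesis.

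\subsection{Theorems~\ref{thm:module-threshold}, \ref{thm:main} and~\ref{thm:values}}
Let $J$ be the floor of a $d$-optimal distribution. The two bounds together give a labelling with all labels containing $J$, a positive fraction of labels equal to $J$, and both indices in~\eqref{eq:indices} at most $e^{\eta n}$, where $\eta$ is arbitrarily small. If $J$ is infeasible, the first index shows that any increase in density makes the system unsatisfiable. If $J$ is feasible, the second index shows that any decrease in density makes it satisfiable. One of these alternatives holds at every $d$, so the threshold is sharp.

The bound $\beta\ge d_k$ comes from a matching in the factor graph. Theorem~\ref{thm:values} is an evaluation of $\beta$ for $G=V$ and $H=\FF_q$.

\section{Sublinear SAT thresholds: proof of Theorem~\ref{thm:alpha}}\label{sec:sublinear}

Consider expressions built from the symbol $R$ by the operations $(A,A')\mapsto A\cap A'$ and $A\mapsto s^{-1}(rA)$, where $r,s\in\supp P$. The symbol $R$ has cost $0$. The first operation adds the costs of its arguments, and the second turns cost $t$ into $1+(k-1)t$. Then $c_j(U)$ is the least cost of an expression of depth at most $j$ with value $U$.

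Replacing a subexpression by one of its own subexpressions with the same value does not increase the total cost. So depth $|\mc L|$ suffices, and $c(U)$ is the least cost of any expression with value $U$. In particular,
\begin{equation}\label{eq:cost}
c(A\cap A')\le c(A)+c(A'),\qquad c(s^{-1}(rA))\le1+(k-1)c(A).
\end{equation}

For a tree system $T$ rooted at a variable, let $|T|$ be its number of equations. Let $K(T)$ be the ideal of values taken by the root in solutions of the homogeneous system.

\begin{claim}\label{claim:rooted}
There is an ideal $U\subseteq K(T)$ with $c(U)\le|T|$.
\end{claim}
\begin{proof}
We use induction on $|T|$. If $|T|=0$, take $U=R$. Otherwise, suppose that the $j$th equation at the root has coefficient $s_j$ on the root, and coefficients $r_{j1},\dots,r_{j,k-1}$ on the roots of subtrees $T_{j1},\dots,T_{j,k-1}$, of which $T_{j1}$ is smallest. Then
\[
K(T)=\bigcap_js_j^{-1}\Big(\sum_ir_{ji}K(T_{ji})\Big).
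\]
Choose $U_j\subseteq K(T_{j1})$ with $c(U_j)\le|T_{j1}|$. The ideal $U=\bigcap_js_j^{-1}(r_{j1}U_j)$ lies in $K(T)$, and~\eqref{eq:cost} gives $c(U)\le\sum_j(1+(k-1)|T_{j1}|)\le|T|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
We must show that $\tau=1+kc^*$. Let $Bx=b$ be an unsatisfiable tree system. By linearity, there is an equation $a$ such that the system remains unsatisfiable when all right-hand sides other than $b_a$ are replaced by zero. Let $r_1,\dots,r_k$ be the coefficients of $a$, and let $T_1,\dots,T_k$ be the rooted trees left when $a$ is deleted. Then $b_a\notin\sum_ir_iK(T_i)$, so $b_a\notin r_iK(T_i)$ for each $i$. Claim~\ref{claim:rooted} gives $|T_i|\ge c^*$. Hence $\tau\ge1+kc^*$.

Conversely, suppose that $c^*<\infty$. Choose an expression of cost $c^*$ with value $U$, together with $r^*\in\supp P$ and $b\in\supp Q\setminus r^*U$. To each subexpression we assign a rooted tree system whose size is its cost. The symbol $R$ gets a single variable. For $A\cap A'$, identify the roots of the two trees. For $s^{-1}(rA)$, take $k-1$ disjoint copies of the tree for $A$, with roots $x_1,\dots,x_{k-1}$, and add a new root $x$ and the equation
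\[
sx+r(x_1+\dots+x_{k-1})=b.
\]
By induction, in every solution the root lies in the value of the subexpression. Only the last operation needs checking. There $c(A)<c^*$, so $b\in rA$, and therefore $sx\in rA$.

Finally, join $k$ copies of the tree for $U$ by the equation $r^*(x_1+\dots+x_k)=b$ on their roots. This tree system has $1+kc^*$ equations, and it is unsatisfiable because $b\notin r^*U$.
\end{proof}

We will need the following consequence. It can also be read off from~\cite[Theorem 1.9]{GM}.

\begin{lemma}\label{lem:pair}
We have $\alpha_{P,Q}=1$ if and only if there are ideals $J$ and $I\supseteq\supp Q$ with $rJ=I$ for all $r\in\supp P$.
\end{lemma}
\begin{proof}
Suppose that $c^*=\infty$. By~\eqref{eq:cost}, there is a smallest ideal $J$ of finite cost, and $J\subseteq s^{-1}(rJ)$ for all $r,s\in\supp P$. So $I=rJ$ does not depend on $r$, and it contains $\supp Q$ because $c^*=\infty$. Conversely, if such $J$ and $I$ exist, then by induction the value of every expression contains $J$. Hence $c^*=\infty$.
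\end{proof}

\section{The size of the kernel: proof of Theorem~\ref{thm:module-kernel}}

Throughout this section $d>0$ is fixed and $m\sim dn/k$. For $J\in\mc L$, let $\mc L_J$ be the lattice of submodules of $G$ that contain $J$. For a labelling $U$, let $N_J(U)=|\{v:U_v=J\}|$. We prove the following two bounds.

\begin{lemma}\label{lem:upper}
For every fixed $\eta>0$, a.a.s.\ $\log|\ker\B|\le(\kappa(d)+\eta)n$.
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $\pi$ be a fixed point of $\Gamma_d$ with floor $J$, and fix $\gamma\ge0$ and $\eta>0$. A.a.s.\ there is a labelling $U\in\mc L_J^n$ with
\[
\Psi(U)+\gamma N_J(U)\ge(\Phi_d(\pi)+\gamma\pi(J)-\eta)n.
\]
\end{lemma}

Since $\Psi(U)\le\log|\ker\B|$, Theorem~\ref{thm:module-kernel} follows by taking $\pi$ to be $d$-optimal and $\gamma=0$. The case $\gamma>0$ is used in Section~\ref{sec:threshold}.

\subsection{Proof of Lemma~\ref{lem:upper}}

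For a submodule $K\subseteq G^n$ and a tuple $\vv=(v_1,\dots,v_s)\in[n]^s$, let
\[
K(\vv)=\{(x_{v_1},\dots,x_{v_s}):x\in K\}.
\]
In particular $K(v)\in\mc L$ is the projection of $K$ to coordinate $v$. Call $\vv$ \emph{free} for $K$ if $K(\vv)=\prod_iK(v_i)$. A \emph{pin} is a constraint of the form $x_v=0$.

\begin{lemma}\label{lem:pin}
Let $K_0\subseteq G^n$ be a submodule, and let $K_t$ be obtained from it by placing pins on $t$ independent uniform variables. If $\vv$ is uniform on $[n]^s$ and independent of the pins, then
\[
\sum_{t\ge0}\pr[\vv\text{ is not free for }K_t]\le s^2\log_2|G|.
\]
\end{lemma}
\begin{proof}
Let $u_1,u_2,\dots$ be the pinned variables, and put
\[
h_t=\ex\log_2|K_t(u_{t+1})|=\ex\log_2[K_t:K_{t+1}].
\]
The sequence $h_t$ is nonincreasing and lies in $[0,\log_2|G|]$. For a given $t$ we may take $\vv=(u_{t+1},\dots,u_{t+s})$, so that $|K_t(\vv)|=[K_t:K_{t+s}]$. Then
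\[
\ex\log_2\Big[\prod_iK_t(v_i):K_t(\vv)\Big]=\sum_{j=0}^{s-1}(h_t-h_{t+j})\le s(h_t-h_{t+s}).
\]
The index is at least $2$ when $\vv$ is not free. Summing over $t$ proves the lemma.
\end{proof}

Fix $T\ge1$ and let $\theta$ be uniform on $[0,T]$. We define a random submodule $K^{(n)}\subseteq G^n$. On each tuple in $[n]^k$, with repetitions allowed, place an independent $\Po(\lambda_n)$ number of homogeneous equations, where $\lambda_n=d/(kn^{k-1})$. Their coefficient tuples are drawn independently according to $\nu$. Given $\theta$, place an independent $\Po(\theta/n)$ number of pins on each variable. Let $K^{(n)}$ be the set of solutions.

This system has $\Po(dn/k)$ equations, of which $O(1)$ in expectation repeat a variable. So it can be coupled with $\B x=0$ so that the two differ in $o(n)$ equations and pins in expectation. One equation changes the logarithm of the number of solutions by at most $\log|H|$, and one pin changes it by at most $\log|G|$. Hence
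\begin{equation}\label{eq:poissonise}
\ex\log|\ker\B|=\ex\log|K^{(n)}|+o(n).
\end{equation}

Write $K^+=K^{(n+1)}$. Let $K\subseteq G^n$ be defined by those equations and pins of $K^+$ that do not involve variable $n+1$. Let $\pi$ be the empirical distribution of $K(1),\dots,K(n)$, and let $\pi^+$ be that of $K^+(1),\dots,K^+(n+1)$. Below, $S$, $S^-$ and $W$ are formed from this random $\pi$ as in Definition~\ref{def:Phi}. The symbol $\xi$ denotes any quantity with $\lim_{T\to\infty}\limsup_{n\to\infty}|\xi|=0$.

The number of pins in $K$ is Poisson with a mean that is uniform on $[0,Tn/(n+1)]$. As $\int_0^\infty e^{-y}y^j/j!\,dy=1$, this number takes each value with probability at most $2/T$. Apply Lemma~\ref{lem:pin} conditionally on the equations of $K$. If $\vv$ is a tuple of independent uniform variables, independent of $K$, whose random length has bounded second moment, then
\begin{equation}\label{eq:free}
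\pr[\vv\text{ is not free for }K]=O(1/T).
\end{equation}

\begin{claim}\label{claim:increment}
$\ex\log|K^{(n+1)}|-\ex\log|K^{(n)}|=\ex\,\Phi_d(\pi)+\xi$.
\end{claim}
\begin{proof}
We obtain both modules from $K$. Each logarithmic change below is at most a constant times one plus the number of added equations and pins. For $n\ge T$ its second moment is therefore bounded uniformly in $n$ and $T$. By the Cauchy--Schwarz inequality, events of probability $\xi$ contribute only $\xi$ to the expectations.

We get a copy of $K^{(n)}$ from $K$ by adding $\Po(\theta/(n+1))$ pins and a Poisson number of equations on independent uniform tuples. The mean number of equations is $n^k(\lambda_n-\lambda_{n+1})=d(1-1/k)+o(1)$. With probability $1-\xi$, no pin is added and the list of variables in the new equations is free for $K$. In that case their left-hand sides map $K$ onto $\prod_jS_j$, where $S_j=\sum_i\phi_{j,i}K(v(j,i))$, and the kernel of this map is $K^{(n)}$. Given $K$, each $S_j$ is distributed as $S$. So
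\begin{equation}\label{eq:inc1}
\ex\log\frac{|K^{(n)}|}{|K|}=-d(1-1/k)\,\ex\log|S|+\xi.
\end{equation}

Now consider $K^+$. With probability $1-o(1)$, variable $n+1$ has no pin and is not repeated in any equation. The number of equations containing it exactly once is Poisson with mean $kn^{k-1}\lambda_{n+1}=d+o(1)$. By permutation invariance we may put the new variable first in each of them. So, under a coupling that succeeds with probability $1-o(1)$, the module $K^+$ consists of the pairs $(x,y)\in K\times G$ with
\[
\phi_{j,1}(y)+\sum_{i=2}^k\phi_{j,i}(x_{v(j,i)})=0\qquad(1\le j\le D),
\]
where $D\sim\Po(d)$ and the $v(j,i)$ are independent and uniform on $[n]$. Let $\vv$ list these old variables, and put
\[
S_j^-=\sum_{i=2}^k\phi_{j,i}K(v(j,i)),\qquad W=\bigcap_{j=1}^D\phi_{j,1}^{-1}(S_j^-).
\]
Given $K$, the distribution of $W$ is $\Gamma_d\pi$. If $\vv$ is free for $K$, then $y$ extends to an element of $K^+$ exactly when $y\in W$, and it then has $|K|/\prod_j|S_j^-|$ extensions. By~\eqref{eq:free},
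\begin{equation}\label{eq:inc2}
\pr[K^+(n+1)\ne W]=\xi,\qquad \ex\log\frac{|K^+|}{|K|}=\ex\log|W|-d\,\ex\log|S^-|+\xi.
\end{equation}
Subtracting~\eqref{eq:inc1} proves the claim.
\end{proof}

\begin{claim}\label{claim:fixed}
$\ex\|\Gamma_d\pi-\pi\|_2^2=\xi$.
\end{claim}
\begin{proof}
Keep the last coupling, and let $w$ be a further independent uniform element of $[n]$. Suppose that the coupling succeeds and that $(\vv,w)$ is free for $K$. Each $u\in K(w)$ is then the value at $w$ of some $x\in K$ that vanishes on $\vv$, and $(x,0)\in K^+$. So $K^+(w)=K(w)$. By~\eqref{eq:free},
\begin{equation}\label{eq:stable}
\ex\|\pi^+-\pi\|_1\le2\,\pr[K^+(w)\ne K(w)]+\frac2{n+1}=\xi.
\end{equation}

Fix $X\in\mc L$ and let $f(\mu)=(\Gamma_d\mu)(X)-\mu(X)$. This function is bounded and uniformly continuous. The $n+1$ variables of $K^+$ are exchangeable, so
\[
\ex\Big[f(\pi^+)\big(\ind{K^+(n+1)=X}-\pi^+(X)\big)\Big]=0.
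\]
By~\eqref{eq:inc2} and~\eqref{eq:stable}, we may replace $K^+(n+1)$ by $W$ and $\pi^+$ by $\pi$ at a cost of $\xi$. Conditioning on $K$ then gives $\ex f(\pi)^2=\xi$. Now sum over $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
By compactness, for each $\eps>0$ there is an $\eps'>0$ such that $\|\Gamma_d\mu-\mu\|_2\le\eps'$ implies $\Phi_d(\mu)\le\kappa(d)+\eps$. Since $\Phi_d$ is bounded, Claims~\ref{claim:increment} and~\ref{claim:fixed} give
\[
\ex\log|K^{(n+1)}|-\ex\log|K^{(n)}|\le\kappa(d)+\xi.
\]
Sum over $n$, apply~\eqref{eq:poissonise}, and let $T\to\infty$. This yields $\limsup n^{-1}\ex\log|\ker\B|\le\kappa(d)$. Replacing one equation changes $\log|\ker\B|$ by at most $\log|H|$, so its variance is $O(n)$ by the Efron--Stein inequality. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lower}}

We begin with two algebraic facts.

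\begin{lemma}\label{lem:floor}
If $\pi$ is a fixed point of $\Gamma_d$ with floor $J$, then $\pi(J)>0$ and $J$ is stable.
\end{lemma}
\begin{proof}
A Poisson variable takes every nonnegative integer value with positive probability. Thus $\supp\pi=\supp\Gamma_d\pi$ consists of all finite intersections of possible values of $Y$. It is closed under intersection, so it contains $J$. For each $(\phi_1,\dots,\phi_k,b)\in\supp\nu$, the module $\phi_1^{-1}(\sum_{i\ge2}\phi_iJ)$ is therefore a possible value of $Y$. It lies in $\supp\pi$, and so it contains $J$.
\end{proof}

\begin{lemma}\label{lem:identity}
Given homomorphisms $\phi_1,\dots,\phi_k:G\to H$ and $X_1,\dots,X_k\in\mc L$, put
\[
S=\sum_j\phi_jX_j,\qquad S_i=\sum_{j\ne i}\phi_jX_j,\qquad X_i'=X_i\cap\phi_i^{-1}(S_i),\qquad S'=\sum_i\phi_iX_i'.
\]
Then $\log|S'|=\sum_i\log|S_i|-(k-1)\log|S|$.
\end{lemma}
\begin{proof}
The kernel of the surjection $\prod_iX_i\to S$ given by $x\mapsto\sum_i\phi_i(x_i)$ lies in $\prod_iX_i'$. Hence $|S|/|S'|=\prod_i[X_i:X_i']$. Also, $\phi_i$ induces an isomorphism $X_i/X_i'\to S/S_i$.
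\end{proof}

A function $f$ on a lattice is \emph{supermodular} if $f(A\vee A')+f(A\wedge A')\ge f(A)+f(A')$ for all $A,A'$. Products of lattices are ordered coordinatewise. The next lemma is due to Thapper and \v Zivn\'y~\cite{TZ}.

\begin{lemma}\label{lem:round}
Let $\mc M$ be a finite lattice. For the variables $v$ and equations $a$ of a factor graph, let $f_v:\mc M\to\mathbb R$ and $f_a:\mc M^k\to\mathbb R$ be supermodular. Let $\mu_v$ and $\mu_a$ be distributions on $\mc M$ and $\mc M^k$ such that the $i$th marginal of $\mu_a$ is $\mu_{v(a,i)}$. Then some $U\in\mc M^n$ satisfies
\[
\sum_vf_v(U_v)+\sum_af_a(U_{v(a,1)},\dots,U_{v(a,k)})\ge\sum_v\ex_{\mu_v}f_v+\sum_a\ex_{\mu_a}f_a.
\]
\end{lemma}
\begin{proof}
The admissible families $(\mu_v,\mu_a)$ form a rational polytope, on which the right-hand side is linear. Passing to an optimal vertex, we may assume that all probabilities are multiples of $1/N$ for some integer $N$. Choose maps $\chi_v:[N]\to\mc M$ and $\chi_a:[N]\to\mc M^k$ that send the uniform distribution to $\mu_v$ and $\mu_a$. By the condition on marginals, there are permutations $s_{a,i}$ in the symmetric group $\mathfrak S_N$ such that the $i$th coordinate of $\chi_a$ is $\chi_{v(a,i)}\circ s_{a,i}$.

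For an array $Z=(Z_{v,g})$ of elements of $\mc M$ indexed by $[n]\times\mathfrak S_N$, define
\[
F(Z)=\frac1{N!}\sum_{g\in\mathfrak S_N}\Big(\sum_vf_v(Z_{v,g})+\sum_af_a\big((Z_{v(a,i),\,s_{a,i}g})_{i\in[k]}\big)\Big).
\]
At the array $Z_{v,g}=\chi_v(g(1))$, the value of $F$ is the right-hand side in the lemma. Since $F$ is supermodular, the join of two maximisers is a maximiser. So there is a unique largest maximiser $Z^*$. For each $h\in\mathfrak S_N$, the substitution $Z_{v,g}\mapsto Z_{v,gh}$ preserves both $F$ and the order, and therefore fixes $Z^*$. Thus $Z^*_{v,g}=U_v$ does not depend on $g$, and $F(Z^*)$ is the left-hand side in the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We apply Lemma~\ref{lem:round} with $\mc M=\mc L_J$ and
\[
f_v(X)=\log|X|+\gamma\ind{X=J},\qquad f_a(X_1,\dots,X_k)=-\log\Big|\sum_i\phi_{a,i}X_i\Big|.
\]
The function $f_v$ is supermodular because $|A+A'|\,|A\cap A'|=|A|\,|A'|$ and $J$ is the least element of $\mc L_J$. The same identity shows that $f_a$ is supermodular, since the map $(X_i)\mapsto\sum_i\phi_{a,i}X_i$ preserves joins and sends the meet of two tuples into the intersection of their images.

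\smallskip
\emph{The local distributions.} For each edge $av$ of the factor graph, with $v=v(a,i)$, define distributions on $\mc L$ recursively, starting from $\mu^0_{v\to a}=\pi$.
\begin{itemize}
\item $\mu^t_{a\to v}$ is the law of $\phi_{a,i}^{-1}(\sum_{j\ne i}\phi_{a,j}X_j)$, for independent $X_j\sim\mu^t_{v(a,j)\to a}$.
\item $\mu^{t+1}_{v\to a}$ is the law of $\bigcap_{a'}Y_{a'}$, for independent $Y_{a'}\sim\mu^t_{a'\to v}$, where $a'$ runs over the neighbours of $v$ other than $a$.
\end{itemize}
By Lemma~\ref{lem:floor} and permutation invariance, all these distributions are supported on $\mc L_J$.

Fix $t$. Let $\mu_v$ be the law of the intersection of independent samples from $\mu^t_{a\to v}$, one for each neighbour $a$ of $v$. Let $\tilde\mu_a$ be the law of the tuple $(X_1',\dots,X_k')$ in Lemma~\ref{lem:identity}, formed from the coefficients of $a$ and independent $X_i\sim\mu^t_{v(a,i)\to a}$.

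For $v=v(a,i)$, the $i$th marginal of $\tilde\mu_a$ is the law of $X\cap Y$ for independent $X\sim\mu^t_{v\to a}$ and $Y\sim\mu^t_{a\to v}$. The distribution $\mu_v$ has the same description with $X\sim\mu^{t+1}_{v\to a}$. So their total variation distance is at most
\[
\eps_{a,i}=\dtv(\mu^t_{v\to a},\mu^{t+1}_{v\to a}).
\]
Correct each coordinate of a sample from $\tilde\mu_a$ by a maximal coupling. This gives a distribution $\mu_a$ on $\mc L_J^k$ with marginals $\mu_{v(a,i)}$ and with $\dtv(\mu_a,\tilde\mu_a)\le\sum_i\eps_{a,i}$. Since $f_a$ takes values in $[-\log|H|,0]$, Lemma~\ref{lem:round} provides $U\in\mc L_J^n$ with
\begin{equation}\label{eq:rounded}
\Psi(U)+\gamma N_J(U)\ge\sum_v\ex_{\mu_v}f_v+\sum_a\ex_{\tilde\mu_a}f_a-\log|H|\sum_{a,i}\eps_{a,i}.
\end{equation}

\smallskip
\emph{Their limits.} Let $\mathbb T$ be the random tree rooted at a variable in which each variable has $\Po(d)$ child equations. Each equation has $k-1$ child variables and an independent coefficient tuple drawn according to $\nu$, whose first entry belongs to its parent. Place independent samples from $\pi$ on the variables of generation $t$, and propagate them to the root by the two rules above. Let $\mu^t$ be the conditional law, given $\mathbb T$, of the submodule obtained at the root.

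This law depends only on the first $t$ generations. If we start at generation $t+1$ and average over that generation, then the variables of generation $t$ receive independent samples from $\Gamma_d\pi=\pi$. Hence $(\mu^t)_{t\ge0}$ is a bounded vector-valued martingale with mean $\pi$. By the martingale convergence theorem,
\[
\eps_t:=\ex\,\dtv(\mu^t,\mu^{t+1})\to0\qquad\text{as }t\to\infty.
\]

We now use the standard local convergence of the factor graph. Up to any fixed depth, the neighbourhood of a uniform variable converges in distribution to that of the root of $\mathbb T$. The neighbourhood of a uniform equation converges to an equation with coefficients drawn according to $\nu$, attached to $k$ independent copies of $\mathbb T$. The neighbourhoods of two independently chosen vertices are asymptotically independent. These facts follow by breadth-first exploration. By Chebyshev's inequality, averages of bounded functions of such neighbourhoods converge in probability to their expectations on the tree.

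Each summand in~\eqref{eq:rounded} is such a function. In the limit, $\mu_v$ becomes $\mu^{t+1}$, and the $k$ distributions $\mu^t_{v(a,i)\to a}$ become independent copies of $\mu^t$, independent of the coefficients of $a$. All of these have mean $\pi$. Using Lemma~\ref{lem:identity}, permutation invariance and $W\sim\pi$, we obtain in probability
\begin{align*}
\frac1n\sum_v\ex_{\mu_v}f_v&\to\ex\log|W|+\gamma\pi(J),\\
\frac1n\sum_a\ex_{\tilde\mu_a}f_a&\to-\frac dk\big(k\,\ex\log|S^-|-(k-1)\,\ex\log|S|\big),\\
\frac1n\sum_{a,i}\eps_{a,i}&\to d\,\eps_t.
\end{align*}
So the right-hand side of~\eqref{eq:rounded}, divided by $n$, converges to $\Phi_d(\pi)+\gamma\pi(J)-d\eps_t\log|H|$. Taking $t$ large proves the lemma.
\end{proof}

\section{Linear SAT threshold over modules: proof of Theorem~\ref{thm:module-threshold}}\label{sec:threshold}

Both directions rest on the following description of the kernel and the image.

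\begin{lemma}\label{lem:structure}
Let $\pi$ be $d$-optimal with floor $J$, let $m\sim dn/k$, and fix $\eta>0$. A.a.s.\ there is a labelling $U\in\mc L_J^n$ with
\[
N_J(U)\ge\pi(J)n/2,\qquad[\ker\B:\ker\B\cap G_U]\le e^{\eta n},\qquad[H_U:\B G_U]\le e^{\eta n}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:floor}, $\pi(J)>0$. Apply Lemmas~\ref{lem:upper} and~\ref{lem:lower}, each with error $\eta\pi(J)/4$, and with $\gamma=\eta$. A.a.s.\ some $U\in\mc L_J^n$ satisfies
\[
\Psi(U)+\eta N_J(U)\ge\log|\ker\B|+\eta\pi(J)n/2.
\]
Since $\Psi(U)\le\log|\ker\B|$, this gives the bound on $N_J(U)$. Since $N_J(U)\le n$, it also gives $\Psi(U)\ge\log|\ker\B|-\eta n$. Now use~\eqref{eq:indices}.
\end{proof}

\subsection{Unsatisfiability}

\begin{lemma}\label{lem:kill}
Let $J\in\mc L$ be infeasible and let $\zeta>0$. There is a $p>0$ for which the following holds when $n$ is large. Let $C\subseteq G^n$ be nonempty, and suppose that for at least $\zeta n$ variables $v$, the coset $x_v+J$ is the same for all $x\in C$. Draw $m'$ independent random equations. With probability at least $1-e^{-pm'/8}$, at least $pm'/2$ of them are violated by every $x\in C$.
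\end{lemma}
\begin{proof}
There are a $\sigma\in G$ and a set $V'$ of at least $\zeta n/|G|$ variables such that $x_v\in\sigma+J$ for all $v\in V'$ and $x\in C$. As $J$ is infeasible, some $(\phi_1,\dots,\phi_k,b)\in\supp\nu$ has $b-\sum_i\phi_i(\sigma)\notin\sum_i\phi_iJ$. An equation of this type with all its variables in $V'$ is violated throughout $C$. For large $n$, a random equation is of this kind with probability at least $p=\frac12\nu_{\min}(\zeta/|G|)^k$, where $\nu_{\min}$ is the least positive value of $\nu$. The Chernoff bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:unsat}
Suppose that some $d$-optimal $\pi$ has an infeasible floor $J$, and let $d'>d$. There is a $\delta>0$ such that for $m\ge d'n/k$, a.a.s.\ every $x\in G^n$ violates at least $\delta n$ equations.
\end{lemma}
\begin{proof}
Let $\B_0x=\bb_0$ consist of the first $m_0=\lfloor dn/k\rfloor$ equations, and let $m'=m-m_0\ge(d'-d)n/k$. Take $p$ from Lemma~\ref{lem:kill} with $\zeta=\pi(J)/2$, and set $\eta=p(d'-d)/(24k)$. Choose $0<\delta\le p(d'-d)/(2k)$ so small that, for large $n$, at most $e^{\eta n}$ vectors in $H^{m_0}$ have at most $\delta n$ nonzero entries.

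Condition on the first $m_0$ equations, and let $U$ be a labelling for $\B_0$ as in Lemma~\ref{lem:structure}; one exists a.a.s. The assignments that violate at most $\delta n$ of these equations form at most $e^{\eta n}$ cosets of $\ker\B_0$. They therefore form at most $e^{2\eta n}$ cosets of $\ker\B_0\cap G_U$. On each of the latter cosets, $x_v+J$ is constant for all $v$ with $U_v=J$.

Apply Lemma~\ref{lem:kill} to each coset and the remaining $m'$ equations. Except with probability at most $e^{2\eta n-pm'/8}\le e^{-\eta n}$, every assignment in these cosets violates at least $pm'/2\ge\delta n$ equations.
\end{proof}

\subsection{Satisfiability}

Call a nonempty set $E$ of edges of the factor graph a \emph{dependency pattern} if every equation meets either no edge or at least three edges of $E$, and no variable meets exactly one edge of $E$.

\begin{lemma}\label{lem:sparse}
For every $d>0$ there is a $\delta_0>0$ such that, for $m\le dn/k$, a.a.s.\ every dependency pattern meets at least $\delta_0n$ equations.
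\end{lemma}
\begin{proof}
Consider patterns that meet exactly $s\le n/k$ equations. There are at most $\binom ms2^{ks}$ choices for these equations and for the positions of the edges within them. If $j$ edges are chosen, then $3s\le j\le ks$, and their endpoints must lie in some set of $t=\lfloor j/2\rfloor$ variables. This has probability at most
\[
\binom nt\Big(\frac tn\Big)^j\le e^t\Big(\frac tn\Big)^{j-t}\le e^{ks}\Big(\frac{ks}n\Big)^{3s/2}.
\]
So the expected number of such patterns is at most $(C\sqrt{s/n})^s$ for some $C=C(d,k)$. If $\delta_0$ is small enough, the sum of this bound over $1\le s\le\delta_0n$ is $o(1)$.
\end{proof}

\begin{lemma}\label{lem:sat}
Suppose that some $d$-optimal $\pi$ has a feasible floor $J$. Let $0<d'<d$ and $m\le d'n/k$. For every fixed $\delta>0$, a.a.s.\ some $x\in G^n$ violates at most $\delta n$ equations. If {\bf(A3)} holds, then a.a.s.\ the system is satisfiable.
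\end{lemma}
\begin{proof}
Let $\B_0x=\bb_0$ be a random system with $m_0=\lfloor dn/k\rfloor$ equations. We obtain the system with $m$ equations by deleting some of them. Put
\[
I_a=\sum_i\phi_{a,i}J,\qquad\mc I=\prod_{a\in[m_0]}I_a,\qquad Z=\mc I\cap\im\B_0.
\]
For the labelling in Lemma~\ref{lem:structure} we have $\mc I\subseteq H_U$, since every label contains $J$. Thus, for every fixed $\eta>0$, a.a.s.
\begin{equation}\label{eq:coker}
[\mc I:Z]\le[\mc I:\mc I\cap\B_0G_U]\le[H_U:\B_0G_U]\le e^{\eta n}.
\end{equation}
As $J$ is feasible, there is a $\sigma\in G$ with $\bb_0-\B_0(\sigma,\dots,\sigma)\in\mc I$. For $A\subseteq[m_0]$, let $\mc I_A$ be the set of vectors in $\mc I$ supported on $A$. If
\begin{equation}\label{eq:span}
Z+\mc I_A=\mc I,
\end{equation}
then $\bb_0\in\im\B_0+\mc I_A$, so the equations outside $A$ have a common solution.

Starting from $A=\emptyset$, as long as~\eqref{eq:span} fails we can add an element to $A$ so that $|Z+\mc I_A|$ at least doubles. By~\eqref{eq:coker}, this process stops with $|A|\le\eta n/\log2$. Since $\eta$ is arbitrary, the first assertion follows.

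Now assume {\bf(A3)}. Let $\mc Y$ be the group of homomorphisms $y:\mc I\to\mathbb R/\ZZ$ that vanish on $Z$, so that $|\mc Y|=[\mc I:Z]$. Let $y_a$ be the restriction of $y$ to $I_a$, and let $\supp y=\{a:y_a\ne0\}$. Fix $y\in\mc Y\setminus\{0\}$, and call the $i$th edge of equation $a$ \emph{active} if $y_a\circ\phi_{a,i}$ is nonzero on $J$. We claim that the active edges form a dependency pattern.

By Lemma~\ref{lem:floor}, $J$ is stable. By {\bf(A3)} and permutation invariance, $I_a$ is the sum of any $k-2$ of the modules $\phi_{a,i}J$. So each $a\in\supp y$ has at least three active edges, and the other equations have none. Next, let $x$ have value $u\in J$ at a variable $v$ and be zero elsewhere. Then $\B_0x\in Z$, and hence
\[
\sum_{(a,i):\,v(a,i)=v}y_a(\phi_{a,i}(u))=0\qquad\text{for all }u\in J.
\]
Therefore $v$ cannot meet exactly one active edge. This proves the claim. By Lemma~\ref{lem:sparse}, a.a.s.\ every $y\in\mc Y\setminus\{0\}$ has $|\supp y|\ge\delta_0n$.

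Fix $0<\eta<\delta_0(1-d'/d)$. Let $A$ be a uniform subset of $[m_0]$ of size $m_0-m$, independent of the system. The equations outside $A$ form a copy of~\eqref{eq:module}. Condition on a system for which~\eqref{eq:coker} and the bound on supports hold. The probability that $A$ misses the support of some $y\in\mc Y\setminus\{0\}$ is at most
\[
e^{\eta n}\Big(1-\frac{\delta_0n}{m_0}\Big)^{m_0-m}\le\exp\big(\eta n-\delta_0n(1-m/m_0)\big)=o(1).
\]
If $A$ meets all these supports, then no nonzero character of $\mc I$ vanishes on $Z+\mc I_A$. So~\eqref{eq:span} holds, and the equations outside $A$ are satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module-threshold}]
If $d>\beta$, choose $d_1\in(\beta,d)$. A $d_1$-optimal distribution exists, and its floor is infeasible by the definition of $\beta$. Lemma~\ref{lem:unsat} gives (a). If $d<\beta$, then for some $d_1>d$ there is a $d_1$-optimal distribution with a feasible floor. Lemma~\ref{lem:sat} gives (b) and (c).

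For (d), suppose that $d<\beta$ and that some $d$-optimal distribution has an infeasible floor. Then Lemma~\ref{lem:unsat} contradicts (b) at any density in $(d,\beta)$. If there is a constant solution, every submodule is feasible and $\beta=\infty$. Otherwise the zero submodule is infeasible. Apply Lemma~\ref{lem:kill} with $J=0$ and $\zeta=1$ to each of the $|G|^n$ singletons. When $m/n$ is a large enough constant, a.a.s.\ every assignment violates at least $pm/2$ equations. By (b), $\beta<\infty$.
\end{proof}

\section{Linear SAT threshold for rings: proofs of Theorems~\ref{thm:main} and~\ref{thm:values}}

\subsection{Proof of Theorem~\ref{thm:main}}

The coefficients are i.i.d., so {\bf(A3)} holds. Theorem~\ref{thm:module-threshold} shows that there is a sharp threshold at $\beta$, and that $\beta<\infty$ by {\bf(A2)}. It remains to prove that $\beta\ge d_k$.

Take $J$ and $I$ from Lemma~\ref{lem:pair}, and restrict the variables to $J$. This gives an instance of~\eqref{eq:module} with $G=J$ and $H=I$, in which the coefficients are i.i.d.\ surjections. In this restricted model, the point mass at $J$ is a fixed point of $\Gamma_d$. Its floor $J$ is feasible, with $\sigma=0$, and its value under $\Phi_d$ is $\log|J|-(d/k)\log|I|$. We show that it is $d$-optimal for all $d<d_k$.

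Let $m=\lfloor dn/k\rfloor$. Apply Theorem~\ref{thm:field} over $\FF_2$ to the $m\times n$ incidence matrix of the factor graph. This matrix a.a.s.\ has full row rank, since otherwise a uniform right-hand side lies in its image with probability at most $1/2$. A nonzero $m\times m$ minor yields an injection $a\mapsto w(a)$ such that $w(a)$ is a variable of equation $a$.

For every labelling $U$, the coefficient $r$ of $w(a)$ in equation $a$ induces a surjection $J/U_{w(a)}\to I/rU_{w(a)}$. So $[I:S_a(U)]\le[J:U_{w(a)}]$, and
\[
\Psi(U)=n\log|J|-m\log|I|-\sum_v\log[J:U_v]+\sum_a\log[I:S_a(U)]\le n\log|J|-m\log|I|.
\]
By Theorem~\ref{thm:module-kernel}, the point mass at $J$ is $d$-optimal. Hence the threshold of the restricted model is at least $d_k$. By Theorem~\ref{thm:module-threshold}(c), the restricted system is a.a.s.\ satisfiable at every density below $d_k$, and then so is~\eqref{eq:system}. Thus $\beta\ge d_k$.\qed

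\subsection{Proof of Theorem~\ref{thm:values}}

Lemma~\ref{lem:pair}, with $J=V\oplus\FF_q\omega$ and $I=\FF_q\omega$, shows that $\alpha_{P,Q}=1$. If $x=x'+x''+x'''\omega$ with $x',x'''\in\FF_q$ and $x''\in V$, then $rx=x'r+\langle r,x''\rangle\omega$ for $r\in V$. As all right-hand sides lie in $\FF_q\omega$, the system has a solution over $R_V$ exactly when it has one with all variables in $V$. So we may compute $\beta$ in the model with $\Lambda=H=\FF_q$, $G=V$ and coefficients $\langle r,\cdot\rangle$.

For a distribution $\pi$ on subspaces of $V$, let $z(\pi)=\pr[X\subseteq r^\perp]$ for independent $X\sim\pi$ and $r\sim P$. Write $z=z(\pi)$. Then $\pr[S=0]=z^k$ and $\pr[S^-=0]=z^{k-1}$. Moreover, $Y=r_1^\perp$ if $S^-=0$, and $Y=V$ otherwise. Therefore $\Gamma_d\pi=\pi_z$, where $\pi_z$ is the law of the orthogonal complement of $\Po(dz^{k-1})$ independent samples from $P$. It follows that
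\[
\frac{\Phi_d(\pi)}{\log q}=\dim V-\frac dk+\psi_d(z),\qquad\text{where }\psi_d(z)=dz^{k-1}-d(1-1/k)z^k-g(dz^{k-1}).
\]

Let $f(\lambda)$ be the probability that a sample from $P$ lies in the span of $\Po(\lambda)$ further independent samples. Then $f(0)=0$, $f<1$ and $g'=1-f$. By nondegeneracy, $z(\pi_z)=f(dz^{k-1})$. So the fixed points of $\Gamma_d$ are the $\pi_z$ with $z=f(dz^{k-1})$. On the other hand,
\[
\psi_d'(z)=d(k-1)z^{k-2}\big(f(dz^{k-1})-z\big),
\]
which is negative for $z\ge1$. The maximum of $\psi_d$ on $[0,\infty)$ is thus attained at $z=0$ or at a critical point in $(0,1)$. In either case it corresponds to a fixed point.

The floor of $\pi_0$ is $V$, which is feasible. For $z>0$ the floor of $\pi_z$ is $(\supp P)^\perp$. Every coefficient vanishes on this subspace, so it is infeasible by {\bf(A2)}. Since $\psi_d(0)=0$, we conclude that
\[
\beta=\sup\{d>0:\psi_d(z)\le0\text{ for all }z>0\}.
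\]
Put $\lambda=dz^{k-1}$ and note that $g(\lambda)<\lambda$. The inequality $\psi_d(z)\le0$ is equivalent to
\[
\Big(\frac\lambda d\Big)^{1/(k-1)}\ge\frac{k(\lambda-g(\lambda))}{(k-1)\lambda}.
\]
Solving for $d$ gives~\eqref{eq:explicit}.

For the last assertion, let $V=\FF_q^\ell$ with the standard form and basis $e_1,\dots,e_\ell$. Let $Q$ be uniform on $\FF_q\omega$, so that {\bf(A2)} holds. For $s\in[0,1]$, let $P_s$ choose $e_1$ with probability $1-s$, and otherwise a uniform basis vector. Write $g_s$ and $\beta_s$ for the corresponding quantities.

At $s=0$ the system reduces to one over $\FF_q$, so $\beta_0=d_k$ by Theorem~\ref{thm:field}. We have $g_0(\lambda)=1-e^{-\lambda}$ and $g_1(\lambda)=\ell g_0(\lambda/\ell)$, so~\eqref{eq:explicit} gives $\beta_1=\ell d_k$. The expression in~\eqref{eq:explicit} is continuous in $(s,\lambda)$. Since $g_s(\lambda)\ge1-e^{-\lambda}$, we have
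\[
0<1-g_s(\lambda)/\lambda\le\min\{1,\lambda/2\}.
\]
As $k\ge3$, the expression therefore tends to infinity both as $\lambda\to0$ and as $\lambda\to\infty$, uniformly in $s$. Hence $\beta_s$ is continuous in $s$ and takes every value in $[d_k,\ell d_k]$. Since $\ell$ is arbitrary, the proof is complete.\qed

\end{document}
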